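\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{The smallest mono-monostatic convex polyhedron with point masses has 11, 12 or 13 vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discrete G\"omb\"oc is a convex polyhedron which, when equal masses are placed at its vertices, has exactly one stable and one unstable equilibrium. The smallest known example has 21 vertices, and at least 11 are necessary. We construct one with 13 vertices, leaving three candidates for the minimum. We also improve the record in the original, homogeneous problem of Conway and Guy: we give a mono-stable homogeneous polyhedron with 12 vertices, where the best example since 2011 has had 18. Finally, we construct mono-stable polyhedra with point masses having 8 faces and having 10 vertices. Thus a single stable equilibrium needs strictly fewer masses than a single unstable one. All examples have integer coordinates, and the proofs can be checked by hand.
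\end{abstract}

\section{Introduction and the main result}

\subsection{Optimized shapes and short certificates}

Whether a polyhedron can be balanced on a given face or vertex is decided by the signs of a few polynomials in its coordinates. A polyhedron with very few balance points is therefore a feasible point of a non-convex system of inequalities. Papp, Reg\H{o}s, Domokos and Boz\'oki \cite{PRDB} used this view to prove a sharp lower bound, by certifying that hundreds of thousands of such systems are infeasible.

We work on the feasible side. Here a certificate is only a short list of integers, and the difficulty lies in finding it. Near the minimal number of vertices the feasible sets are very thin, so the combinatorial type has to be designed before any optimization can succeed. Our main example has no symmetry, and several of its inequalities hold with a relative margin of about $10^{-5}$.

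\subsection{History of monostatic polyhedra and the remaining gaps}

By a \emph{polyhedron} we mean a three-dimensional convex polytope. We use the terminology of \cite{balancing}.

\begin{definition}
Let $g$ be an interior point of a polyhedron $P$. A boundary point $q$ is an \emph{equilibrium} if the plane through $q$ perpendicular to $q-g$ supports $P$. It is \emph{nondegenerate} if $q$ lies in the relative interior of the intersection of this plane with $P$. It is then called \emph{stable}, a \emph{saddle} or \emph{unstable} according as the intersection is a face, an edge or a vertex. The numbers of stable and unstable equilibria are denoted by $S$ and $U$.
\end{definition}

The point $g$ will always be the center of mass. It is the centroid of the solid if $P$ is \emph{homogeneous}, and the average of the vertices if $P$ is a \emph{$0$-skeleton}. We call $P$ \emph{mono-stable} if $S=1$, \emph{mono-unstable} if $U=1$, and \emph{mono-monostatic} if $S=U=1$. We write $V$ and $F$ for the numbers of vertices and faces.

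Conway and Guy \cite{CG} gave a mono-stable homogeneous polyhedron with $(V,F)=(34,19)$. Bezdek \cite{Bezdek} reached $(18,18)$, and Reshetov \cite{Reshetov} reached $(24,14)$ by a computer search. The records have since stood at 18 vertices and 14 faces; see \cite{DK}.

The mono-monostatic case is the hardest. The first homogeneous convex body with $S=U=1$ was the G\"omb\"oc of V\'arkonyi and Domokos \cite{VD}. Homogeneous polyhedra with this property exist \cite{Langi}, but the explicit ones in \cite{SG} have tens of thousands of faces. For $0$-skeletons the problem has a much smaller scale. Domokos and Kov\'acs \cite{DK} constructed a mono-monostatic $0$-skeleton, which they call a \emph{discrete G\"omb\"oc}, with $V=F=21$. Their example has rotational symmetry, and they left open whether less symmetric ones can be smaller. The lower bound $V\ge 8$ of \cite{BDKR} was later improved as follows.

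\begin{theorem}[\cite{PRDB}]\label{thm:PRDB}
Every mono-unstable $0$-skeleton has at least $11$ vertices and at least $8$ faces.
\end{theorem}

Both numbers are attained by mono-unstable examples of \cite{DK}, but these have $S\geq 2$. For the discrete G\"omb\"oc the whole range $11\le V\le 21$ remained possible.

\subsection{The main result: a discrete G\"omb\"oc with 13 point masses}

\begin{theorem}\label{thm:main}
There is a mono-monostatic $0$-skeleton with $13$ vertices and $17$ faces. It has exactly two equilibria, and both are nondegenerate.
\end{theorem}

Together with Theorem \ref{thm:PRDB}, this reduces the gap from ten vertices to two.

\begin{corollary}\label{cor:main}
The smallest number of vertices of a mono-monostatic $0$-skeleton is $11$, $12$ or $13$.
\end{corollary}

We do not decide between these three values. Our second result concerns the original problem of Conway and Guy.

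\begin{theorem}\label{thm:hom}
There is a mono-stable homogeneous polyhedron with $12$ vertices.
\end{theorem}

For polygons one has $S=U$, so the two kinds of monostaticity need the same number of masses. Our third result, compared with Theorem \ref{thm:PRDB}, shows that this fails in space.

\begin{theorem}\label{thm:stable}
There is a mono-stable $0$-skeleton with $10$ vertices, and there is one with $8$ faces.
\end{theorem}

All our constructions build on the \emph{Conway spiral} \cite{CG}, a plane polygonal arc in which each edge is perpendicular to the radius at its inner endpoint. Spirals with unequal angles were used by Dawson \cite{Dawson} and optimized in \cite{DK}.

The 21-point G\"omb\"oc consists of several congruent spirals running from one pole to the other. Our example has a single spiral, which winds around the center of mass, and one extra vertex on the axis of the spiral. In this position the inequality that removes the equilibrium from a vertex of the spiral also removes it from an adjacent face. Thus one spiral serves both $U=1$ and $S=1$. The last three vertices of the spiral are lifted out of its plane, so that the body can roll over the rim onto its underside.

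Theorem \ref{thm:hom} uses a long, thin body, as earlier mono-stable examples do. The saving comes from a chain of vertices that zigzags across the central cross-section. Each vertex of the chain then contributes two sides to that cross-section.

\section{Proof of the main results}

\subsection{Certificates for the absence of equilibria}

The \emph{foot} of a face is the orthogonal projection of $g$ onto its plane. We say that a face \emph{tips} if its foot lies outside the closed face. Such a face carries no stable equilibrium. The following tests are standard. Part (a) is the one used in \cite{BDKR,PRDB}, and (b) is the general form of Dawson's tipping condition \cite{Dawson}.

\begin{lemma}\label{lem:tests}
Place the origin at $g$, and let the faces $f$ of $P$ be given by the inequalities $n_f\cdot r\le b_f$.
\begin{enumerate}
\item[(a)] A vertex $v$ is not an equilibrium if $v\cdot(w-v)>0$ for some $w\in P$.
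\item[(b)] A face $f$ tips if, for some face $k$,
\[
\tau(f,k):=b_f\,(n_f\cdot n_k)-b_k\,|n_f|^2>0 .
\]
\item[(c)] A triangular face $ABC$ with $B\cdot(B-C)>0$ tips if
\[
\sigma(A,B,C):=(A-C)\cdot\Big(C+\frac{C\cdot(C-B)}{B\cdot(B-C)}\,B\Big)>0 .
\]
\item[(d)] If all faces but one are shown to tip, then $S=1$. If, in addition, all vertices but one satisfy (a), then $U=1$, and $P$ has no further equilibria, degenerate or not.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the plane through $v$ perpendicular to $v$ strictly separates $w$ from the origin. In (b), the foot $b_fn_f/|n_f|^2$ violates the inequality of the face $k$.

For (c), let $m$ be the projection of the origin onto the line $BC$. Then
\[
|B-C|^2\,m=\big(B\cdot(B-C)\big)\,C+\big(C\cdot(C-B)\big)\,B ,
\]
so the hypothesis says that $m\cdot(A-m)=m\cdot(A-C)>0$. Let $q$ be the foot of the face. The vector $q-m$ is parallel to the face and perpendicular to $BC$, and
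\[
(q-m)\cdot(A-m)=-m\cdot(A-m)<0 .
\]
Hence the line $BC$ strictly separates $q$ from $A$.

For (d), note that at a boundary point nearest to the origin the only supporting plane is the tangent plane of the inscribed ball. This point is therefore a foot lying in the relative interior of its face, which must be the remaining face. Similarly, a point of $P$ farthest from the origin is a nondegenerate unstable equilibrium, so it is the remaining vertex. A degenerate equilibrium inside an edge would be a foot lying on the boundary of its face, and there is no such foot. So all equilibria are nondegenerate. By the Poincar\'e--Hopf formula (see \cite{balancing}), the number of saddles is then $S+U-2=0$.
\end{proof}

\subsection{Thirteen point masses: proof of Theorem \ref{thm:main}}

Let $P$ be the convex hull of the points $v_0,\dots,v_{12}$ in Table \ref{tab:gomboc}. We write $t=v_0$ and $a=v_{12}$. Each of the three coordinate columns sums to zero.

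\begin{table}[ht]
\centering
\begin{tabular}{r|rrr|r|r|r}
$i$ & $x$ & $y$ & $z$ & $v_i\cdot(v_{i-1}-v_i)$ & $\lfloor\sigma(v_{i-1},a,v_i)\rfloor$ & $\lfloor\sigma(v_{i+1},t,v_i)\rfloor$\\ \hline
0  & $68500$  & $0$     & $19501$ &            &             &        \\
1  & $11755$  & $23691$ & $-4406$ & $439752$   & $805246758$ &        \\
2  & $-7026$  & $14728$ & $-4406$ & $51758$    & $51758$     &        \\
3  & $-11507$ & $5732$  & $-4406$ & $2205$     & $2205$      &        \\
4  & $-11356$ & $-284$  & $-4406$ & $6212$     & $6212$      &        \\
5  & $-9949$  & $-3886$ & $-4406$ & $871$      & $871$       &        \\
6  & $-8586$  & $-5877$ & $-4406$ & $1611$     & $1611$      &        \\
7  & $-7853$  & $-6732$ & $-4406$ & $389$      & $389$       &        \\
8  & $-7827$  & $-6762$ & $-4406$ & $642$      & $642$       & $1153$ \\
9  & $-7359$  & $-6856$ & $-3763$ & $5219157$  & $3449$      & $900$  \\
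10 & $-5708$  & $-7029$ & $-1647$ & $11692943$ & $4040$      & $6316$ \\
11 & $-3084$  & $-6725$ & $1657$  & $4662088$  & $1188$      & $4984$ \\
12 & $0$      & $0$     & $19500$ &            &             &
\end{tabular}
\caption{The discrete G\"omb\"oc and its certificate.}
\label{tab:gomboc}
\end{table}

\paragraph{Step 1: the faces.}
The points $v_1,\dots,v_8$ lie in a horizontal plane. In that plane their cyclic differences $v_2-v_1,\dots,v_1-v_8$ are
\begin{gather*}
(-18781,-8963),\quad(-4481,-8996),\quad(151,-6016),\quad(1407,-3602),\\
(1363,-1991),\quad(733,-855),\quad(26,-30),\quad(19582,30453).
\end{gather*}
These vectors turn strictly to the left and make one full turn. So the eight points form a convex octagon.

Start with the pyramid over this octagon with apex $a$, and add $t,v_9,v_{10},v_{11}$ in this order. We use the following fact. The faces of a polyhedron that have a given exterior point on or beyond their planes form an edge-connected set. Suppose that the point is strictly beyond one triangular face and strictly beneath the three neighboring faces. Then it is strictly beneath all other faces, so adding it replaces that triangle by three triangles and changes nothing else.

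For a triangle $ABC$, listed counterclockwise as seen from outside, a point $w$ is beyond its plane exactly when $\det(B-A,C-A,w-A)>0$. The relevant determinants, to two significant digits, are as follows.
\[
\begin{array}{c|l|lll}
w&\text{face replaced}&\multicolumn{3}{c}{\text{its three neighbors}}\\ \hline
t      & av_8v_1:\ 5.0\cdot10^{13}  & av_7v_8:\ -4.9\cdot10^{10}    & av_1v_2:\ -1.5\cdot10^{13}    & \text{the octagon}\\
v_9    & av_8t:\ 4.5\cdot10^{11}    & av_7v_8:\ -1.3\cdot10^{7}     & tv_8v_1:\ -1.0\cdot10^{12}    & atv_1:\ -4.9\cdot10^{13}\\
v_{10} & av_9t:\ 1.3\cdot10^{12}    & av_8v_9:\ -1.6\cdot10^{9}     & tv_9v_8:\ -4.4\cdot10^{9}     & atv_1:\ -4.6\cdot10^{13}\\
v_{11} & av_{10}t:\ 1.2\cdot10^{12} & av_9v_{10}:\ -1.4\cdot10^{10} & tv_{10}v_9:\ -6.9\cdot10^{10} & atv_1:\ -4.0\cdot10^{13}
\end{array}
\]
The point $t$ is on the same side of the octagon as $a$, so the fact applies at each of the four steps. Consequently all 13 points are vertices, the center of mass is the origin, and $P$ has the following 17 faces:
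\begin{itemize}
\item the eleven triangles $a\,v_{i-1}v_i$, $i=1,\dots,11$;
\item the four triangles $t\,v_{i+1}v_i$, $i=8,\dots,11$;
\item the octagon $v_1\dots v_8$ and the triangle $t\,v_8v_1$.
\end{itemize}

\paragraph{Step 2: one unstable equilibrium.}
Table \ref{tab:gomboc} shows that $v_i\cdot(v_{i-1}-v_i)>0$ for $i=1,\dots,11$. Also $a\cdot(t-a)=19500>0$. So every vertex other than $t$ satisfies Lemma \ref{lem:tests}(a).

\paragraph{Step 3: one stable equilibrium.}
For $1\le i\le 11$ the vertex $v_i$ is lower than $a$ and closer to the origin than $t$. Hence $a\cdot(a-v_i)>0$ and $t\cdot(t-v_i)>0$, and Lemma \ref{lem:tests}(c) applies with $B=a$ and with $B=t$. By the last two columns of Table \ref{tab:gomboc}, the fifteen triangles in the first two groups all tip.

For $2\le i\le 8$ this needs no new computation. The vector $v_{i-1}-v_i$ is perpendicular to $a$, so
\[
\sigma(v_{i-1},a,v_i)=v_i\cdot(v_{i-1}-v_i).
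\]
This identity is the double use of the spiral described in the introduction.

Finally, all vertices of the octagon satisfy $y-x>0$, whereas its foot is $(0,0,-4406)$. So the octagon tips as well. By Lemma \ref{lem:tests}(d), the only equilibria of $P$ are a stable one on the face $tv_8v_1$ and an unstable one at $t$. \qed

\subsection{The homogeneous case: proof of Theorem \ref{thm:hom}}

Let $a^+=(0,0,1000)$ and $a^-=(0,0,-1001)$, and let $p_i=(x_i,y_i,z_i)$ be given by
\[
\begin{array}{c|rrrrrrrrrr}
i  &1&2&3&4&5&6&7&8&9&10\\ \hline
x_i&-2&344&1000&1928&2745&2802&2147&1270&534&82\\
y_i&667&1125&1438&1329&550&-341&-1191&-1468&-1276&-848\\
z_i&69&-91&62&-54&46&-38&43&-52&75&-61
\end{array}
\]
Let $P$ be the union of the nine tetrahedra $T_i=\conv(a^+,a^-,p_i,p_{i+1})$. We show that $P$ is convex, and that it becomes mono-stable when all $z$-coordinates are multiplied by $L=1000$.

\paragraph{Step 1: the center of mass.}
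The numbers $D_i=x_{i+1}y_i-x_iy_{i+1}$, $i=1,\dots,9$, are
\[
231698,\ 630328,\ 1443464,\ 2587705,\ 2477145,\ 2605055,\ 1639226,\ 836608,\ 348200 .
\]
Thus the points $(x_i,y_i)$ turn clockwise about the origin, and they do so through less than $180^\circ$ in total. The tetrahedra have disjoint interiors, and their volumes are proportional to the $D_i$. Therefore
\[
g=\frac{\sum_i D_i\,(p_i+p_{i+1}+a^++a^-)}{4\sum_i D_i}
 =\frac{(51203317389,\ 19944022,\ -3124040)}{51197716},
\]
which is approximately $(1000.1094,\ 0.3895,\ -0.0610)$.

\paragraph{Step 2: the face planes.}
Denote the triangle $a^\pm p_ip_{i+1}$ by $i^\pm$, and put $k_i^+=1000-z_i$ and $k_i^-=1001+z_i$. An outer normal of $i^\pm$ is
\[
\big(k^\pm_{i+1}y_i-k^\pm_iy_{i+1},\ \ k^\pm_ix_{i+1}-k^\pm_{i+1}x_i,\ \ \pm D_i\big).
\]
The other two boundary triangles are $s=a^+a^-p_{10}$ and $s'=a^+a^-p_1$, with outer normals $(-848,-82,0)$ and $(-667,-2,0)$.

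For each of these 20 triangles $f$, write its normal as
\[
n_f=(-\ell_f\cos\theta_f,\ \ell_f\sin\theta_f,\ \zeta_f),\qquad \ell_f>0 .
\]
Let $b_f=n_f\cdot(r-g)$ for any $r\in f$, and put $h_f=b_f/\ell_f$. The rounded values of $\theta_f$ and $h_f$ are listed in Table \ref{tab:hom}. They are the directions and the distances from $g$ of the sides of the horizontal cross-section through $g$.

\begin{table}[ht]
\centering
\begin{tabular}{c|rr|cc||c|rr|cc}
$f$&$\theta_f$&$h_f$&$k$&$\delta(f,k)>$&$f$&$\theta_f$&$h_f$&$k$&$\delta(f,k)>$\\ \hline
$s'$ &$-0.17^\circ$ &1000.1&$s$  &0.2&$s$  &$-5.52^\circ$  &995.5 &     &   \\
$1^-$&$31.79^\circ$ &1180.2&$s'$ &1.1&$9^+$&$-40.75^\circ$ &1221.1&$s$  &1.9\\
$1^+$&$45.25^\circ$ &1214.2&$1^-$&0.6&$9^-$&$-55.25^\circ$ &1262.5&$9^+$&1.2\\
$2^+$&$56.24^\circ$ &1237.6&$1^+$&0.6&$8^-$&$-66.79^\circ$ &1289.7&$9^-$&1.0\\
$2^-$&$78.30^\circ$ &1337.4&$2^+$&1.8&$8^+$&$-88.55^\circ$ &1390.2&$8^-$&1.5\\
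$3^-$&$87.35^\circ$ &1354.9&$2^-$&0.6&$7^+$&$-98.29^\circ$ &1411.2&$8^+$&0.6\\
$3^+$&$109.63^\circ$&1465.9&$3^-$&1.5&$7^-$&$-119.48^\circ$&1515.2&$7^+$&1.4\\
$4^+$&$123.14^\circ$&1508.9&$3^+$&1.1&$6^-$&$-132.68^\circ$&1557.2&$7^-$&0.8\\
$4^-$&$146.29^\circ$&1642.6&$4^+$&1.5&$6^+$&$-153.54^\circ$&1668.0&$6^-$&1.4\\
$5^-$&$161.87^\circ$&1707.0&$4^-$&1.5&$5^+$&$-168.88^\circ$&1731.0&$6^+$&1.3
\end{tabular}
\caption{The certificate for Theorem \ref{thm:hom}. Here $\delta(f,k)=h_f\cos(\theta_f-\theta_k)-h_k$.}
\label{tab:hom}
\end{table}

\paragraph{Step 3: convexity.}
Project $P$ centrally from $a^+$ onto the plane $z=0$. The image is a simple polygon whose vertices are the origin and positive multiples of the points $(x_i,y_i)$. The outer normals of its sides have the directions $\theta_f$ for $f=s',1^+,\dots,9^+,s$. By Table \ref{tab:hom}, these directions rotate strictly in one sense, by steps smaller than $180^\circ$, through one full turn. So the polygon is convex, and so is the cone $K^+$ over it with apex $a^+$. The same argument gives a convex cone $K^-$ with apex $a^-$.

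The part of $K^+\cap K^-$ between the two half-planes that leave the $z$-axis through $p_i$ and $p_{i+1}$ is exactly $T_i$. Hence $P=K^+\cap K^-$ is convex. It has 12 vertices, and its faces are the 20 triangles above.

\paragraph{Step 4: stretching.}
The centroid of a homogeneous body commutes with linear maps. Multiplying $z$ by $L$ therefore leaves each $b_f$ unchanged and replaces $\zeta_f$ by $\zeta_f/L$. With $c_f=\zeta_f/b_f$, the stretched polyhedron satisfies
\[
\frac{\tau(f,k)}{b_f^2\,b_k}=\frac{\delta(f,k)}{h_f^2\,h_k}+\frac{c_f(c_k-c_f)}{L^2}.
\]
For the 19 pairs in Table \ref{tab:hom}, the first term exceeds $0.2/1732^3>3\cdot10^{-11}$. Substituting the normals gives $|c_f|<0.002$ for all $f$; the largest value is about $0.0016$, at $f=5^+$. For $L=1000$ the second term is therefore smaller than $8\cdot 10^{-12}$ in absolute value. By Lemma \ref{lem:tests}(b), every face other than $s$ tips, and so $S=1$. \qed

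\subsection{Mono-stable 0-skeletons: proof of Theorem \ref{thm:stable}}

\paragraph{Ten vertices.}
Take the five points
\begin{gather*}
u=(40,0,250),\qquad w_1=(-10,19,-25),\qquad w_2=(-10,26,-75),\\
w_3=(-10,31,-125),\qquad w_4=(-10,35,-225)
\end{gather*}
and their images $u',w_1',\dots,w_4'$ under the half-turn $(x,y,z)\mapsto(x,-y,-z)$. The ten points sum to zero. Each inequality $n_f\cdot r\le b_f$ below holds at all ten points, with equality exactly at those listed.
\[
\begin{array}{c|c|r|l|r}
f&n_f&b_f&\text{vertices}&\tau(f,f-1)\\ \hline
0&(-1,0,0)&10&\text{all } w_i,\,w_i'&\\
1&(-101,125,27)&2710&u,\,w_4',\,w_1&8160\\
2&(-39,100,14)&1940&u,\,w_1,\,w_2&871910\\
3&(-13,100,10)&1980&u,\,w_2,\,w_3&1159200\\
4&(8,25,1)&570&u,\,w_3,\,w_4&5220\\
5&(7,10,0)&280&u,\,w_4,\,u'&750
\end{array}
\]
The octagon $0$, the five triangles and their images under the half-turn form a closed surface, so they are all the faces of the convex hull. By the last column and by symmetry, all ten triangles tip. Hence $S=1$.

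\paragraph{Eight faces.}
Let $P$ be the polyhedron defined by the eight inequalities $n_f\cdot r\le d_f$ below.
\[
\begin{array}{c|c|r|r|c|r}
f&n_f&d_f&6b_f&k&6\tau(f,k)\\ \hline
0&(-1,0,0)&100&602&&\\
1&(-181,83,2)&22337&134633&0&496865\\
2&(-30,36,1)&5828&35136&1&56419\\
3&(-6,32,1)&4656&28044&2&103356\\
4&(3,4,0)&1064&6390&3&1800\\
5&(-48,-39,-1)&8028&48147&0&7804\\
6&(-6,-33,-1)&5760&34473&5&115926\\
7&(3,-4,0)&1264&7566&6&699
\end{array}
\]
The following twelve points satisfy all eight inequalities. Each is the intersection of the three planes named in its label.
\[
\begin{array}{lll}
347:\ (388,-25,7784)&467:\ (388,-25,-7263)&234:\ (-4,269,-3976)\\
124:\ (-60,311,-7168)&567:\ (-8,-322,4914)&014:\ (-100,341,-12033)\\
012:\ (-100,-129,7472)&023:\ (-100,-307,13880)&037:\ (-100,-391,16568)\\
057:\ (-100,-391,12021)&056:\ (-100,322,-15786)&046:\ (-100,341,-16413)
\end{array}
\]
Since $V\le 2F-4\le 12$, these are all the vertices, and $F=8$. Their average is $g=(\frac13,-\frac12,0)$, which gives the listed values of $b_f=d_f-n_f\cdot g$. By the last column, the faces $1,\dots,7$ tip. Hence $S=1$. \qed

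\subsection{How the coordinates were found}

The proofs do not depend on this subsection. For Theorem \ref{thm:main} we fixed the combinatorial type and treated the binding tests as equalities. We chose the angles of the planar part of the spiral by a first-order optimality recursion similar to that of \cite{DK}, and adjusted the few parameters of the lifted part separately. We then rounded the vertices one at a time towards the feasible side, and solved for $v_1$ from the condition that the vertices sum to zero.

For Theorem \ref{thm:hom} we first designed the cross-section, as a pair of Conway spirals with slightly opened angles. We chose the angles so that the edges of $K^+$ and $K^-$ meet in pairs, which keeps the number of vertices low.

\section{Discussion}

\subsection{Consequences for the mechanics of polyhedra}

The \emph{mechanical complexity} of a polyhedron is $2(V+F-S-U)$ \cite{balancing}. Its minimum over mono-monostatic $0$-skeletons is denoted by $C^0(1,1)$ in \cite{DK}, where $C^0(1,1)\le 80$ is proved. Theorems \ref{thm:PRDB} and \ref{thm:main} give
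\[
34\le C^0(1,1)\le 56 .
\]

Reshetov \cite{Reshetov} expects that a mono-stable homogeneous polyhedron needs at least 14 faces. If so, it needs at least 9 vertices, because $F\le 2V-4$. Theorem \ref{thm:hom} would then be within three vertices of the optimum.

\subsection{Closing the gaps}

All our new bounds are upper bounds, and we do not prove that any of them is optimal. The 13-point example has very little room to spare, which suggests that the same design cannot work with 12 points. Other designs are not excluded.

The case $V=11$ of Corollary \ref{cor:main} looks accessible. The certificates of \cite{PRDB} already rule out most of the systems that describe a mono-unstable $0$-skeleton with 11 vertices. One would have to show that every solution of the remaining systems is so flat that it can rest on either side. The case $V=12$ seems to need certificates that treat the conditions on faces and on vertices together.

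\begin{thebibliography}{99}

\bibitem{Bezdek}
A.~Bezdek, On stability of polyhedra, Workshop on Discrete Geometry, Fields Institute, Toronto, 2011.

\bibitem{BDKR}
S.~Boz\'oki, G.~Domokos, F.~Kov\'acs, K.~Reg\H{o}s, Mono-monostatic polyhedra with uniform point masses have at least 8 vertices, arXiv:2103.12769.

\bibitem{CG}
J.~H. Conway, R.~K. Guy, Stability of polyhedra, \emph{SIAM Review} 11 (1969), 78--82.

\bibitem{Dawson}
R.~J.~M. Dawson, Monostatic simplexes, \emph{American Mathematical Monthly} 92 (1985), 541--546.

\bibitem{DK}
G.~Domokos, F.~Kov\'acs, Conway's spiral and a discrete G\"omb\"oc with 21 point masses, \emph{American Mathematical Monthly} 130 (2023); arXiv:2103.13727.

\bibitem{balancing}
G.~Domokos, F.~Kov\'acs, Z.~L\'angi, K.~Reg\H{o}s, P.~T. Varga, Balancing polyhedra, \emph{Ars Mathematica Contemporanea} 19 (2020), 95--124.

\bibitem{Langi}
Z.~L\'angi, A solution to some problems of Conway and Guy on monostable polyhedra, arXiv:2008.02090.

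\bibitem{PRDB}
D.~Papp, K.~Reg\H{o}s, G.~Domokos, S.~Boz\'oki, The smallest mono-unstable convex polyhedron with point masses has 8 faces and 11 vertices, arXiv:2302.04252.

\bibitem{Reshetov}
A.~Reshetov, A unistable polyhedron with 14 faces, \emph{International Journal of Computational Geometry \& Applications} 24 (2014), 39--59.

\bibitem{SG}
T.~Schettini Gherardini, An explicit mono-monostatic polyhedron, arXiv:2609.07827.

\bibitem{VD}
P.~L. V\'arkonyi, G.~Domokos, Static equilibria of rigid bodies: dice, pebbles, and the Poincar\'e--Hopf theorem, \emph{Journal of Nonlinear Science} 16 (2006), 255--281.

\end{thebibliography}

\end{document}
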